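# Trapping efficiency beyond the mean for random walks on non-fractal scale-free trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Peng and Xu ranked all nodes of the recursive non-fractal scale-free trees (NFSFT) by their mean trapping time. We obtain the exact distribution of the trapping time at every node and prove that their ranking holds for every increasing convex function of that time. In particular, it holds for all moments and for the decay rate of the survival probability. This is true in every generation, for every growth parameter $m$, and for both uniform and stationary starting points. Convexity cannot be dropped. For a stationary start and $m\ge2$, we determine exactly when one trap is better than another at all times. Finally, the ratio of the largest to the smallest $k$-th moment of the trapping time has order $(\log N)^k$, where $N$ is the number of nodes. For the diffusing time this ratio tends to $1$, but the ranking of sources by the mean already fails for the second moment.

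## 1. Introduction

Trapping is a basic model of search and reaction on networks. A walker starts at a random node and moves until it reaches a fixed target. The usual measure of a target is its mean trapping time (MTT). Fixing the source and choosing the target at random gives the mean diffusing time (MDT).

Much is known about these means. Exact values are available for recursive networks [3, 4] and for arbitrary traps on fractal scale-free trees [5]. On any tree, Georgakopoulos and Wagner [6] showed that the MTT increases, and the MDT decreases, with the sum of the distances from the node to all other nodes. Distributions and variances have been studied mainly for traps at hubs, for example on the pseudofractal web [7] and on $(u,v)$-flowers [8, 9]. Stochastic comparisons of return times were recently obtained for walks on $\mathbb Z^d$ [10].

A smaller mean, however, does not imply a smaller second moment or a smaller chance of a long wait. Section 5 gives a tree with nine nodes on which the mean and the high moments rank two traps oppositely.

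For the NFSFT [2], Peng and Xu [1] ranked all nodes by MTT and showed that the MDT gives the reverse ranking. They also found that the ratio of the extreme values is logarithmic in $N$ for the MTT and tends to $1$ for the MDT. To our knowledge, no comparison of all traps beyond the mean has been given.

This paper gives such a comparison. Theorem 1 extends the ranking of [1] to all increasing convex costs. Theorem 2 treats costs that are merely increasing. Our starting point is decimation of generating functions, an established technique [7–9, 11]; its version for mean times on the tree with $m=1$ appears in [12]. The new step is an identity, (A.4) below, that splits the difference between two traps into positive and negative parts whose tails can be compared.

## 2. The network model and some notions

Fix integers $m,t\ge1$ and put $q=m+1$, $b=2m+1$. The tree $G(0)$ is a single edge, whose ends are the *hubs*. To obtain $G(i)$, attach $md_v$ new leaves to each node $v$ of $G(i-1)$, where $d_v$ is its current degree. We work on $G(t)$, which has $E=b^t$ edges and $N=E+1$ nodes.

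A node created at step $i$ has *age* $t-i$. Its *parent* is the node to which it was attached, and we regard each hub as the parent of the other. A node of age $a$ has degree $q^a$ and has $mq^{a-1-j}$ children of each age $j<a$. The *branch* $\mathcal B(v)$ is the component containing $v$ after the edge to its parent is deleted. It has $(b^a+1)/2$ nodes when $v$ has age $a$.

Let $x_0=x$, let $x_{k+1}$ be the parent of $x_k$, and let $a_k$ be the age of $x_k$. The *age sequence* of $x$ satisfies
$$0\le a_0<a_1<\dots<a_n=t=a_{n+1}=\cdots,$$
where $n$ is the distance to the nearest hub. Every such sequence occurs, and nodes with the same sequence are related by an automorphism. The label of $x$ in [1] is $\{0,t-a_{n-1},\dots,t-a_0\}$. The *farthest nodes* are those with $n=t$.

Throughout, primes denote the corresponding quantities for a second node $y$. Write
$$y\lhd x\quad\text{if the age sequences differ and }a'_k>a_k\text{ at the last index where they differ.}$$
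This totally orders the $2^t$ age sequences. It compares the labels first by length and then lexicographically. For $t=3$, omitting entries equal to $t$, the order is
$$\varnothing\lhd(2)\lhd(1)\lhd(0)\lhd(1,2)\lhd(0,2)\lhd(0,1)\lhd(0,1,2).$$
Theorem 1 of [1] states that if $y\lhd x$, then $y$ has the smaller MTT and the larger MDT.

## 3. Formulation of the problem

Consider simple random walk on $G(t)$, with transition matrix $P$. Let $\tau_{uv}$ be the first-passage time from $u$ to $v$, with $\tau_{vv}=0$. Its probability generating function (pgf) is $F_{uv}=\mathbb E z^{\tau_{uv}}$. These functions multiply along paths of the tree.

The *trapping time* $\tau_x$ is $\tau_{ux}$ with $u$ random. For the *uniform start* of [1], $u$ is uniform on the nodes other than $x$. For the *stationary start*, $u$ has probability $d_u/(2E)$. Put
$$U_x=\sum_uF_{ux},\qquad V_x=\sum_ud_uF_{ux}.$$
The pgf $\Phi_x$ of $\tau_x$ is $(U_x-1)/E$ in the first case and $V_x/(2E)$ in the second. In both cases,
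$$\frac{\Phi_y-\Phi_x}{1-z}=\sum_{j\ge0}\big[\mathbb P(\tau_x>j)-\mathbb P(\tau_y>j)\big]z^j. \tag{1}$$
The sum of the coefficients with $j\ge s$ is $\mathbb E(\tau_x-s)_+-\mathbb E(\tau_y-s)_+$.

We therefore use two orders on power series with absolutely summable coefficients. Write $\alpha\le\beta$ for coefficientwise inequality, and write
$$\alpha\preceq\beta\quad\text{if}\quad\sum_{j\ge s}[z^j](\beta-\alpha)\ge0\ \text{ for all }s\ge0.$$
Applied to (1), these give the usual stochastic order and the increasing convex order, respectively [13]. For pgfs $J,J'$, write $J\mid J'$ if $J'/J$ is a pgf. In that case $(J-J')/(1-z)\ge0$.

Both kinds of inequality can be added, and we use the following rules throughout.

- **(R1)** If $\alpha\le\beta$, then $\alpha\preceq\beta$.
- **(R2)** If $\alpha\preceq\beta$ and $\kappa\ge0$, then $\kappa\alpha\preceq\kappa\beta$. Also, $z\alpha\preceq z\beta$ implies $\alpha\preceq\beta$.
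- **(R3)** If $\kappa\ge0$ and $J\mid J'$, then $\kappa J\preceq\kappa J'$.

Rule (R2) holds because multiplication by $z^i$ shifts the tail sums. Rule (R3) follows from (R2) and $1\preceq J'/J$.

Finally, define the Green function
$$h(u,v)=\frac z{d_v}\sum_{s\ge0}P^s(u,v)z^s,\qquad h_v=h(v,v).$$
Reversibility and the strong Markov property give the standard identities
$$h(u,v)=h(v,u)=F_{uv}h_v,\qquad \sum_ud_uh(u,v)=\frac z{1-z},\qquad V_x=\frac z{(1-z)h_x}. \tag{2}$$

## 4. Methods for calculating the trapping-time distribution

We first calculate $V_x$, then $U_x$, and then give examples.

### 4.1. Exact calculation of $h_x$ and $V_x$

Define
$$f(z)=\frac z{q-mz^2},\qquad z_0=z,\qquad z_{j+1}=f(z_j),\qquad R_j=\frac{1-z_j}{1-z}.$$
Each $z_j$ is the pgf of a positive integer variable with mean $b^j$. Hence $R_j\ge1$ coefficientwise. Since $f(z)/z$ is a pgf, $z_i\mid z_j$ whenever $i\le j$.

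**Lemma 1.** *If $v$ has age $a$ and parent $c$, then*
$$F_{vc}=z_a,\qquad h_v=z_a+z_a^2h_c, \tag{3}$$
*and $h_c/h_v$ is a pgf.*

*Proof.* Suppose first that $v$ is a leaf. Then $F_{vc}=z$, and the first step gives $h_v=z+zh(c,v)=z+z^2h_c$. By (2), $h_c/h_v=F_{cv}/z$, which is the pgf of $\tau_{cv}-1$. This argument also covers the hubs of $G(0)$.

Now observe the walk on $G(t)$ from a node of $G(t-1)$. It makes a geometric number of two-step excursions to new leaves, each with probability $m/q$, and then moves to a uniformly chosen old neighbour. The durations of these moves are independent, have pgf $f$, and are independent of the induced walk on $G(t-1)$.

The visits to the current node during one move have generating function $(1-mz^2/q)^{-1}=qf(z)/z$. Since old degrees are multiplied by $q$, old nodes $u,v$ satisfy
$$F^{G(t)}_{uv}(z)=F^{G(t-1)}_{uv}(f(z)),\qquad h^{G(t)}(u,v;z)=h^{G(t-1)}(u,v;f(z)).$$
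Applying this $a$ times reduces the lemma to the leaf case, because a composition of pgfs is a pgf. ∎

For a node $x$, put
$$p_k=\prod_{i<k}z_{a_i},\qquad K_k=\frac{h_{x_k}}{h_x}.$$
By Lemma 1, these are pgfs with $p_k\mid p_{k+1}$ and $K_k\mid K_{k+1}$. Equations (2) and (3) give
$$F_{x_kx}=p_kK_k\quad(k\le n+1),\qquad V_x=V_{x_k}K_k, \tag{4}$$
and
$$h_x=\sum_{k\ge0}p_kp_{k+1}=\sum_{k<n}p_kp_{k+1}+\frac{p_n^2z_t}{1-z_t^2}. \tag{5}$$
Together with (2), this determines the law of $\tau_x$ for the stationary start.

### 4.2. Exact calculation of $U_x$

For $v$ of age $a$ with parent $c$, define $\psi_a\ge0$ by
$$z\psi_a=\sum_{u\in\mathcal B(v)}F_{uc}.$$
It depends only on $a$, since splitting the branch at $v$ gives
$$z\psi_a=z_a\Big(1+mz\sum_{j<a}q^{a-1-j}\psi_j\Big).$$

**Lemma 2.** *For every $r\ge0$,*
$$U_x=(1-z)V_x\sum_{k\le r}p_k\psi_{a_k}+p_{r+1}K_{r+1}U_{x_{r+1}}. \tag{6}$$
*Moreover,*
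$$U_x\le V_x\preceq2U_x,\qquad R_a\preceq2\psi_a\preceq z_a(R_a+1). \tag{7}$$

*Proof.* Let $v$ have age $a$ and parent $c$. For $u\notin\mathcal B(v)$, we have $h(u,v)=z_ah(u,c)$. For $u\in\mathcal B(v)$, equation (3) gives
$$h(u,v)-z_ah(u,c)=F_{uv}(h_v-z_a^2h_c)=F_{uc}.$$
Summing over $u$ gives $h_vU_v=z\psi_a+z_ah_cU_c$. Iterating this along the ancestors of $x$, and using $z/h_x=(1-z)V_x$, proves (6). Summing instead with weights $d_u$ gives, by (2),
$$\sum_{u\in\mathcal B(v)}d_uF_{uc}=zR_a. \tag{8}$$

The inequality $U_x\le V_x$ holds because $d_u\ge1$. Let $u^+$ denote the neighbour of $u$ in the direction of the target. Since $F_{u^+x}\mid F_{ux}$, counting edge ends gives
$$V_x=\sum_{u\ne x}(F_{ux}+F_{u^+x})\preceq2U_x.$$

With target $c$, the same count turns (8) into
$$\sum_{u\in\mathcal B(v)}(F_{uc}+F_{u^+c})=zR_a+1.$$
Here $F_{uc}=z_jF_{u^+c}$, where $j\le a$ is the age of $u$. By (R3),
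$$F_{uc}+F_{u^+c}\preceq2F_{uc}\preceq z_a(F_{uc}+F_{u^+c}).$$
Summing yields $zR_a\preceq2z\psi_a\preceq z_a(zR_a+1)\preceq zz_a(R_a+1)$. Cancelling $z$ completes (7). ∎

Letting $r\to\infty$ in (6) gives the law for the uniform start:
$$U_x=\frac z{h_x}\Big(\sum_{k<n}p_k\psi_{a_k}+\frac{p_n\psi_t}{1-z_t}\Big). \tag{9}$$

### 4.3. Examples

Let $A$ be a hub and $x$ a leaf attached to it. For the stationary start,
$$\Phi_A=\frac{z(1-z_t^2)}{2E(1-z)z_t},\qquad \Phi_x=\frac{1-z_t^2}{2E(1-z)(1-z_t^2+zz_t)}.$$
When $m=t=1$, the tree is the path with four nodes, and
$$\Phi_A=\frac{(1+z)(4-z^2)}{6(2-z^2)},\qquad \Phi_x=\frac{(1+z)(4-z^2)}{6(4-3z^2)}.$$
The means are $11/6$ and $35/6$, in agreement with the elementary hitting times on this path.

## 5. Analysis of trapping and diffusion efficiency beyond the mean

Let $\gamma_x=\lim_{s\to\infty}\mathbb P(\tau_x>s)^{1/s}$. For either start, this is the spectral radius of $P$ with row and column $x$ deleted. Our main result is the following.

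**Theorem 1.** *Let $m,t\ge1$, and let $y\lhd x$ be nodes of $G(t)$. For both the uniform and the stationary start,*
$$\mathbb E(\tau_y-s)_+<\mathbb E(\tau_x-s)_+\qquad\text{for all integers }s\ge0. \tag{10}$$
*Consequently,*
$$\mathbb E\varphi(\tau_y)\le\mathbb E\varphi(\tau_x)$$
*for every nondecreasing convex function $\varphi$ on $\{0,1,\dots\}$. This inequality is strict if $\varphi$ is nonconstant and the left side is finite. Moreover, $\gamma_y<\gamma_x$.*

The proof is in Appendix A. The MTT ranking of [1] is the case $s=0$. Taking $\varphi(s)=s^k$ shows that every moment of real order $k\ge1$ gives the same strict ranking.

Unlike the results on means in [6], Theorem 1 does not extend to all trees. Attach four leaves and a path of four edges to a node $o$, and let $o'$ be its neighbour on the path. The distance sum of $o'$ exceeds that of $o$ by one, so $o$ has the smaller MTT [6]. However,
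$$\gamma_o=\cos\frac\pi8>\max\Big\{\cos\frac\pi6,\ \sqrt{\frac45}\Big\}=\gamma_{o'}.$$
Thus all sufficiently high moments favour $o'$.

Next we consider costs that need not be convex, such as the probability of missing a deadline.

**Theorem 2.** *For the stationary start, consider the following statements.*

1. *$a'_k\ge a_k$ for every $k$.*
2. *$\mathbb P(\tau_y>s)\le\mathbb P(\tau_x>s)$ for every $s$.*
3. *$\mathbb Ez^{\tau_y}\ge\mathbb Ez^{\tau_x}$ for every $z\in(0,1)$.*

*For every $m\ge1$, statement 1 implies statement 2, and statement 2 implies statement 3. For $m\ge2$, all three are equivalent.*

The proof is in Appendix B. Statement 3 says that a walker that dies with probability $1-z$ at each step is at least as likely to reach $y$ as $x$, whatever its death rate.

For every $m$, the theorem shows that the hubs are best and the farthest nodes are worst at every time. It also helps to locate where convexity is needed in Theorem 1. For $t\ge3$, take $y=(0,t,\dots)$ and $x=(t-2,t-1,t,\dots)$, which violate statement 1. Then $y\lhd x$, but $d_y<d_x$, so $\mathbb P(\tau_y>0)>\mathbb P(\tau_x>0)$.

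For the uniform start, only one of the two extremes survives.

**Proposition 3.** *For the uniform start, if $c$ is the parent of $x$, then $\mathbb P(\tau_c>s)\le\mathbb P(\tau_x>s)$ for all $s$. Hence the hubs are best at every time. For $t\ge2$, no node is worst at every time.*

The last result measures the effect of position. Let
$$D_x^{(k)}=\frac1E\sum_y\mathbb E\tau_{xy}^k,$$
so that $D_x^{(1)}$ is the MDT.

**Proposition 4.** *Fix $m$ and an integer $k\ge1$, and let $t\to\infty$.*

1. *For either start, $\max_x\mathbb E\tau_x^k\sim k!\,(2tE)^k$ and $\min_x\mathbb E\tau_x^k=\Theta(E^k)$. Their ratio is $\Theta((\log N)^k)$.*
2. *$\max_xD_x^{(k)}/\min_xD_x^{(k)}\to1$.*
3. *If $x$ is a leaf attached to a hub $A$, then $D_x^{(2)}>D_A^{(2)}$ for large $t$, although $D_x^{(1)}<D_A^{(1)}$.*

Both propositions are proved in Appendix C.

## 6. Conclusion

On the NFSFT, one ranking of the traps holds for every increasing convex cost and for the survival decay rate. The reverse ranking of the sources does not extend to the second moment, although the position of the source has a vanishing relative effect on each fixed moment.

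For the stationary start and $m\ge2$, stochastic dominance between traps is exactly termwise comparison of their age sequences. For $m=1$ we have proved only that this condition is sufficient. For the uniform start, Proposition 3 settles the best and worst traps but does not classify all pairs under stochastic dominance. Theorem 1 has neither restriction.

## Appendix A. Proof of Theorem 1

### A.1. Growth of the series $R_j$

We have $z_{j+1}/z_j=\mathbb Ez_j^{2\nu}$, where $\nu$ is geometric on $\{0,1,\dots\}$ with mean $m$. By (R3),
$$\Gamma_j:=\frac{1-z_{j+1}/z_j}{1-z}=R_j\,\mathbb E\sum_{i=0}^{2\nu-1}z_j^i\succeq2mR_j\succeq2R_j. \tag{A.1}$$
Also $\Gamma_j\ge0$, and $R_{j+1}=R_j+z_j\Gamma_j\succeq3R_j$. Since $R_0=1$, induction gives
$$1+2\sum_{j<a}R_j\preceq R_a. \tag{A.2}$$

### A.2. Consecutive nodes

By transitivity, we may assume that the age sequence of $x$ immediately follows that of $y$.

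Let $r$ be the least index with $a'_r>r$. The next sequence is obtained by lowering $a'_r$ by one and making the earlier entries as large as possible. Since $a'_k=k$ for $k<r$, we have
$$a'_k\le a_k\ \ (k<r),\qquad a'_r=a_r+1,\qquad a'_k=a_k\ \ (k>r). \tag{A.3}$$
This includes the case $a'_r=t$, in which $x$ is one step farther from the hubs than $y$. Only (A.3) is used below.

The nodes $c=x_{r+1}$ and $y_{r+1}$ have the same age sequence, so they have the same $h$, $U$ and $V$. Abbreviate
$$a=a_r,\qquad\Gamma=\Gamma_a,$$
and put
$$w_k=z_{a_k},\qquad H_k=h_{x_k},\qquad p=p_{r+1},\qquad Q=K_{r+1}=\frac{h_c}{h_x},$$
with $w'_k,H'_k,p',Q'$ defined likewise for $y$.

### A.3. The comparison identity

By (3),
$$H_k-H'_k=(w_k-w'_k)(1+w_kH_{k+1}+w'_kH'_{k+1})+w_kw'_k(H_{k+1}-H'_{k+1}).$$
Since $H_{r+1}=H'_{r+1}=h_c$, iteration gives
$$h_x-h_y=\sum_{k\le r}p_kp'_k(w_k-w'_k)(1+w_kH_{k+1}+w'_kH'_{k+1}).$$
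Using (3) again, the term $k=r$ equals
$$(1-z)\Gamma\,p_rp'_r(H_r+w_rw'_rh_c).$$
A term with $k<r$ equals
$$-(1-z)L_k\,p_kp'_k(H'_k+w_kw'_kH_{k+1}),\qquad L_k:=\frac{1-w_k/w'_k}{1-z}.$$
Here $L_k\ge0$, because $w'_k\mid w_k$. Multiplying by $h_c/((1-z)h_xh_y)$, we obtain
$$\frac{Q'-Q}{1-z}=\Gamma(X+Y)-\sum_{k<r}L_k(X_k+Y_k), \tag{A.4}$$
where
$$X=p_rp'_rK_rQ',\qquad X_k=p_{k+1}p'_{k+1}K_{k+1}Q',$$
$$Y=pp'QQ',\qquad Y_k=p_kp'_kK'_kQ.$$
All four are pgfs, and $X_k\mid X$ and $Y_k\mid Y$. With $L=\sum_{k<r}L_k$, rule (R3) gives
$$\frac{Q'-Q}{1-z}\succeq(\Gamma-L)(X+Y). \tag{A.5}$$

To bound $L$, note that
$$L_k\preceq w'_kL_k=R_{a_k}-R_{a'_k}\le R_{a_k}-1.$$
Put $S=\sum_{k\le r}(R_{a_k}+1)$. The ages $a_0,\dots,a_{r-1}$ are distinct and smaller than $a$. Thus (A.2) gives $2L\preceq R_a$ and
$$L+S\preceq R_a+1+2\sum_{k<r}R_{a_k}\preceq2R_a.$$
Combining these with (A.1), we get
$$\Gamma-L\succeq S,\qquad \tfrac12\Gamma-L\succeq\tfrac12R_a. \tag{A.6}$$

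### A.4. The stationary start

By (4), $V_x=V_cQ$ and $V_y=V_cQ'$. Equations (A.5) and (A.6) give
$$\frac{V_y-V_x}{1-z}\succeq V_cS(X+Y)\ge0. \tag{A.7}$$
Since $t\ge1$, the graph $G(t)-c$ contains an edge. Therefore $U_c$ and $V_c$ have infinitely many positive coefficients. Every tail sum of $V_cS(X+Y)$ is then positive, and (1) yields (10).

### A.5. The uniform start

Put $\sigma=\sum_{k\le r}p_k\psi_{a_k}$, and define $\sigma'$ likewise. By (6),
$$\Delta:=\frac{U_y-U_x}{1-z}=\sigma'V_cQ'-\sigma V_cQ+U_c\Big(p\,\frac{Q'-Q}{1-z}-\frac{p-p'}{1-z}\,Q'\Big).$$
We have
$$p-p'=p'_r(w_r-w'_r)-w_r(p'_r-p_r),$$
and $p'_r\mid p_r$. Hence $(p-p')/(1-z)\le p'_rw_r\Gamma$.

Let $Z=p'_rw_rQ'$. Applying (A.5), and splitting the term $\Gamma ZU_c$ into two halves, gives $\Delta\succeq\Delta_1+\Delta_2+\Delta_3$, where
$$\begin{aligned}
\Delta_1&=\sigma'V_cQ'-\tfrac12\Gamma ZU_c,\\
\Delta_2&=p(\Gamma-L)XU_c-\tfrac12\Gamma ZU_c,\\
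\Delta_3&=p(\Gamma-L)YU_c-\sigma V_cQ.
\end{aligned}$$

For $\Delta_1$, equation (7) gives
$$2\sigma'\ge2p'_r\psi_{a+1}\succeq p'_rR_{a+1}\ge p'_rw_r\Gamma.$$
Since $V_c\ge U_c$, it follows that $\Delta_1\succeq0$.

For $\Delta_2$, note that $Z\mid pX$. By (R3) and (A.6),
$$\Delta_2\succeq pXU_c\big(\tfrac12\Gamma-L\big)\succeq\tfrac12pXU_cR_a.$$

For $\Delta_3$, equation (7) gives $2\sigma\preceq\sum_{k\le r}p_{k+1}(R_{a_k}+1)\preceq pS$. Using $V_c\preceq2U_c$, then $Q\mid Y$, and then (A.6), we find
$$\sigma V_cQ\preceq pSU_cQ\preceq pSU_cY\preceq p(\Gamma-L)U_cY.$$
Thus $\Delta_3\succeq0$.

Altogether, $\Delta\succeq\frac12pXU_cR_a$. Every tail sum of this last series is positive, so (10) follows.

### A.6. Convex costs and decay rates

A nondecreasing convex function on the nonnegative integers has the form
$$\varphi(j)=\varphi(0)+\sum_{s\ge0}\beta_s(j-s)_+,\qquad\beta_s\ge0.$$
Some $\beta_s$ is positive unless $\varphi$ is constant. The assertions about $\varphi$ follow from (10) and monotone convergence.

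It remains to prove $\gamma_y<\gamma_x$. We use the stationary start. The node $x$ is not a hub. The components of $G(t)-x$ are the branches of its children and one main component, which contains $c$ and both hubs.

The parent of $x$ has children of every age below $a_0$. Hence the restriction of $P$ to any child branch of $x$ also occurs as a principal submatrix of its restriction to the main component. So $\gamma_x>0$ is the Perron root of the main component. Its positive eigenvector gives a constant $\varepsilon>0$ such that
$$\mathbb P(\tau_{cx}\ge s)\ge\varepsilon\gamma_x^s\qquad(s\ge0).$$
Reversibility gives $\mathbb P(\tau_x>s)\le\gamma_x^s$.

By (4), $V_cY=p'V_yF_{cx}$. Since $S\ge1$, equation (A.7) implies $(V_y-V_x)/(1-z)\succeq V_yF_{cx}$. Taking tail sums gives
$$\frac{\gamma_x^s}{1-\gamma_x}\ge\mathbb E(\tau_x-s)_+\ge\varepsilon\sum_{j\le s}\mathbb P(\tau_y=j)\gamma_x^{s-j}.$$
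Divide by $\gamma_x^s$ and let $s\to\infty$. This shows that the series $\Phi_y$ converges at $1/\gamma_x$. It is rational with nonnegative coefficients, so it diverges at its radius of convergence $1/\gamma_y$. Hence $\gamma_y<\gamma_x$. ∎

## Appendix B. Proof of Theorem 2

**Statement 1 implies statement 2.** If the sequences differ, raise $a_r$ by one at the largest index $r$ with $a_r<a'_r$. The result is again an age sequence, and repeating the operation leads to the sequence of $y$. It therefore suffices to treat one such step. In that case (A.3) holds and every $L_k$ vanishes. By (A.4),
$$\frac{V_y-V_x}{1-z}=V_c\Gamma(X+Y)\ge0.$$
By (1), this is statement 2.

**Statement 2 implies statement 3**, because $z^s$ decreases with $s$.

**Statement 3 implies statement 1 when $m\ge2$.** Here $z$ is a real number and inequalities are numerical. Suppose that $j:=a'_r<a_r$ for some $r$. By (2), it suffices to find $z\in(0,1)$ with $h_y(z)>h_x(z)$.

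The function $f$ is an increasing bijection of $[0,1]$, and
$$f(w)\le g(w):=\frac w{3-2w^2}\le w.$$
Choose $z$ so that $z_j=3/4$. Then $z_i\le g(3/4)=2/5$ for all $i>j$. Since $a_k>j$ for $k\ge r$, equation (5) gives
$$h_x\le r+\frac{2/5}{1-4/25}=r+\frac{10}{21}. \tag{B.1}$$

Put $\eta_i=1-z_{j-i}$ for $1\le i\le j$, and $\eta_i=0$ for $i>j$. We have
$$g\Big(\frac{14}{15}\Big)=\frac{210}{283}<\frac34,\qquad g\Big(\frac{69}{70}\Big)=\frac{805}{863}<\frac{14}{15},$$
so $\eta_1\le1/15$ and $\eta_2\le1/70$. For $69/70\le w<1$,
$$\frac{1-g(w)}{1-w}=\frac{3+2w}{3-2w^2}>4.$$
Therefore $\eta_i\le4^{2-i}/70$ for all $i\ge2$.

Since $j<t$, we have $a'_{r-i}\le j-i$ for $0\le i\le r$. Using $p'_kp'_{k+1}=z_{a'_k}\prod_{l<k}z_{a'_l}^2$, we obtain
$$1-p'_rp'_{r+1}\le\frac14+\frac32\sum_{l\ge1}\eta_l,$$
$$1-p'_{r-i}p'_{r-i+1}\le\eta_i+2\sum_{l>i}\eta_l\qquad(1\le i\le r).$$
Add these inequalities and keep only the first $r+1$ terms of (5). This gives
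$$r+1-h_y\le\frac14+\sum_{l\ge1}\Big(2l+\frac12\Big)\eta_l\le\frac14+\frac16+\frac{31}{315}=\frac{649}{1260}<\frac{11}{21}.$$
Thus $h_y>r+10/21\ge h_x$ by (B.1), and statement 3 fails. ∎

## Appendix C. Proofs of Propositions 3 and 4

### C.1. Proof of Proposition 3

By symmetry we may assume that $x$ is not a hub. Let $a$ be its age, and put $M=\sum_{u\in\mathcal B(x)}F_{ux}$.

For each $j<a$, the parent $c$ has at least as many children of age $j$ as $x$ has. So $c$, together with some of these branches, forms a copy of $\mathcal B(x)$. It follows that $\sum_{u\notin\mathcal B(x)}F_{uc}=M+W$ with $W\ge0$. By (4),
$$U_c=z_aM+M+W,\qquad U_x=M+(M+W)z_aK_1.$$
Hence
$$\frac{U_c-U_x}{1-z}=z_aM\,\frac{1-K_1}{1-z}+W\,\frac{1-z_aK_1}{1-z}\ge0,$$
which proves the first assertion.

A node that is worst at every time has the largest mean, so it is a farthest node. At such a node, $\mathbb P(\tau=1)=1/(qE)$. At a leaf attached to a hub, this probability is $1/(q^tE)$, which is smaller for $t\ge2$. So no node is worst at every time. ∎

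### C.2. Proof of Proposition 4

Moving from a node of age $a$ to its parent takes mean time $b^a$. Thus a given hub is reached from any node in mean time at most $\sum_{a\le t}b^a\le3E/2$. The commute time across an edge is $2E$. If $x$ is at distance $n$ from the nearest hub, it follows that
$$\mathbb E\tau_{ux}^k\le k!\,\big((2n+\tfrac32)E\big)^k\qquad\text{for all }u. \tag{C.1}$$
The passage from $k=1$ to general $k$ is Kac's standard bound. It follows from the Markov property and the inequality $\tau^k\le k!\,\#\{0\le s_1\le\dots\le s_k<\tau\}$.

**Part 1.** By Theorem 1, the minimum occurs at a hub and the maximum at a farthest node. When the trap is a hub, the walker starts in the other hub's branch with probability at least $1/2$. The mean is therefore at least $E/2$. Jensen's inequality and (C.1) give the order $E^k$.

Let $x$ be a farthest node, fix $\theta>0$, and set $z=e^{-\theta/(2tE)}$. The means $b^a$ give $1-p_i=O(1/t)$ uniformly for $i\le t$. The second-moment bound in (C.1) gives $1-z_t=\theta/(2t)+O(t^{-2})$. By (5),
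$$h_x=t\Big(1+\frac1\theta\Big)+O(1).$$
For the stationary start, (2) now gives $\Phi_x(z)\to1/(1+\theta)$. Thus $\tau_x/(2tE)$ converges in law to a unit exponential variable.

To treat the uniform start, choose a uniform edge. Its end farther from $x$ gives the uniform start, and a randomly chosen end gives the stationary start. The two trapping times can therefore be coupled with mean difference at most $E$, so they have the same limit law. By (C.1), the moments converge as well.

**Part 2.** Fix a hub $A$ and choose the target $y$ uniformly from all nodes. Let $v$ be the node where the paths from $x$ and $A$ to $y$ merge. Couple $\tau_{xy}$ and $\tau_{Ay}$ by using the same passage time from $v$ to $y$.

Given $y$, the remaining parts have means at most $3E/2$ and $2E\operatorname{dist}(A,v)$. The sum of $\operatorname{dist}(A,v)$ over $y$ equals the sum of $|\mathcal B(u)|$ over the nodes $u\ne A$ on the path from $x$ to $A$. This is at most $3E/2$. Hence $\mathbb E|\tau_{xy}-\tau_{Ay}|=O(E)$, uniformly in $x$.

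By the Cauchy–Schwarz inequality and (C.1),
$$|\mathbb E\tau_{xy}^k-\mathbb E\tau_{Ay}^k|\le k\big(\mathbb E|\tau_{xy}-\tau_{Ay}|\big)^{1/2}\big(\mathbb E\max(\tau_{xy},\tau_{Ay})^{2k-1}\big)^{1/2}=O(t^{k-1/2}E^k).$$
On the other hand, $D_A^{(k)}\ge(D_A^{(1)})^k$, and $D_A^{(1)}\sim2mtE/b$ by [1]. Thus $D_x^{(k)}/D_A^{(k)}\to1$ uniformly in $x$.

**Part 3.** For $y\ne x$, the time $\tau_{xy}$ has the law of $1+\tau_{Ay}$. Therefore
$$E\big(D_x^{(2)}-D_A^{(2)}\big)=E+2\big(ED_A^{(1)}-\mathbb E\tau_{Ax}\big)-\mathbb E\tau_{Ax}^2.$$
By (C.1), the right side equals $2ED_A^{(1)}+O(E^2)$, which is positive for large $t$. The inequality between the means holds by [1], since $A\lhd x$. ∎

## References

[1] J. Peng, G. Xu, Analysis of diffusion and trapping efficiency for random walks on non-fractal scale-free trees, arXiv:1312.7038.

[2] S. Jung, S. Kim, B. Kahng, Geometric fractal growth model for scale-free networks, Phys. Rev. E 65 (2002) 056101.

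[3] Z. Zhang, Y. Lin, Y. Ma, Effect of trap position on the efficiency of trapping in treelike scale-free networks, J. Phys. A 44 (2011) 075102.

[4] B. Meyer, E. Agliari, O. Bénichou, R. Voituriez, Exact calculations of first-passage quantities on recursive networks, arXiv:1202.4903.

[5] L. Gao, J. Peng, C. Tang, Mean trapping time for an arbitrary trap site on a class of fractal scale-free trees, Phys. Rev. E 105 (2022) 044201.

[6] A. Georgakopoulos, S. Wagner, Hitting times, cover cost, and the Wiener index of a tree, arXiv:1302.3212.

[7] J. Peng, E. Agliari, Z. Zhang, Exact calculations of first-passage properties on the pseudofractal scale-free web, arXiv:1903.04777.

[8] J. Peng, E. Agliari, Scaling laws for diffusion on (trans)fractal scale-free networks, arXiv:1903.03658.

[9] S. Hwang, D.-S. Lee, B. Kahng, Origin of the hub spectral dimension in scale-free networks, arXiv:1409.3366.

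[10] S.-R. Hsiau, T.-Y. Tsai, Y.-C. Yao, Stochastic dominance of first return times for nearest-neighbor random walks on $\mathbb Z^d$, arXiv:2609.36728.

[11] B. Kahng, S. Redner, Scaling of the first-passage time and the survival probability on exact and quasi-exact self-similar structures, J. Phys. A 22 (1989) 887.

[12] E. M. Bollt, D. ben-Avraham, What is special about diffusion on scale-free nets?, arXiv:cond-mat/0409465.

[13] M. Shaked, J. G. Shanthikumar, Stochastic Orders, Springer, New York, 2007.
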